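\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\LC}{\mathcal{L}_C}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\prev}{\mathit{prev}}
\newcommand{\Get}{\textsc{Get}}

\begin{document}

\title{Text fingerprinting without the logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\noindent
{\small {\bf Abstract:}
Let $s$ be a text of length $n$ with $\sigma$ distinct letters. The letters
used by a substring of $s$ form its fingerprint, and $\F$ is the family of all
these sets. An interval of $s$ that cannot be widened without changing its
fingerprint is a maximal location. We write $\Loc$ for the set of maximal
locations, and $\LC$ for the same set after identifying locations that spell
the same word. Belazzougui, Kolpakov and Raffinot computed $\F$ in
deterministic $O(n+|\LC|\log\sigma)$ time, and in $O(n+|\Loc|)$ time and
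smaller space by a Monte Carlo algorithm.

We compute $\F$ in deterministic worst-case $O(n+|\LC|)$ time within
$O((n+|\F|)\log n)$ bits. A variant that reads the text once names all maximal
locations in optimal $O(n+|\Loc|)$ time within $O(|\F|\log n)$ bits. The main
ingredient is a naming method that splits the alphabet along a large cut of a
graph, so that the work halves from one level to the next.

We also store $\F$ in $|\F|\log\sigma+O(|\F|)$ bits, asymptotically half the
previous size, while deciding whether $f\in\F$ in $O(|f|)$ worst-case time.
The leading term is optimal: some texts require
$|\F|(\log\sigma-\log\log\sigma-O(1))$ bits, whatever the query time.}

\section{Introduction}

Let $s=s_1..s_n$ be a text over $\Sigma=\{1,\ldots,\sigma\}$ in which every
letter of $\Sigma$ occurs. The \emph{fingerprint} of a word is the set of its
letters. We write $C_s(i,j)$ for the fingerprint of the factor $s_i..s_j$, with
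$C_s(i,j)=\emptyset$ if $i>j$, and $\F$ for the family of fingerprints of the
non-empty factors of $s$.

\begin{definition}
A non-empty interval $[i,j]$ of $s$ is a \emph{maximal location} of
$f=C_s(i,j)$, written $\langle i,j\rangle$, if no position adjacent to the
interval carries a letter of $f$. The set of all maximal locations is $\Loc$.
\end{definition}

\begin{definition}
Maximal locations that spell the same word are \emph{copies} of one another.
The set of classes of copies is $\LC$.
\end{definition}

\noindent
One has $|\F|\le|\LC|\le|\Loc|\le n\sigma$, and $|\LC|$ can be polynomially
smaller than $|\Loc|$~\cite{BKR13}. We study the three standard problems on
fingerprints:
\begin{enumerate}
\item construct $\F$, in the form of a trie (Section~\ref{sec:trees}) with one
occurrence of each fingerprint;
\item decide whether a set $f$, given as an unsorted list of distinct letters,
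belongs to $\F$;
\item report the $\occ$ maximal locations of such a set $f$.
\end{enumerate}

Amir, Apostolico, Landau and Satta~\cite{AALS03} solved Problem~1 in
$O(n\sigma\log n\log\sigma)$ time. Didier, Schmidt, Stoye and
Tsur~\cite{DSST07} obtained $O(n\sigma\log\sigma)$ and $O(n^2)$. Kolpakov and
Raffinot made the time depend on $|\Loc|$~\cite{KR08a} and then on
$|\LC|$~\cite{KR08b}. Chan, Yu, Hon and Wang~\cite{CYHW11} accelerated the
queries. The best bounds we know of for all three problems are those of
Belazzougui, Kolpakov and Raffinot~\cite{BKR13}, recalled in
Tables~\ref{tab:build} and~\ref{tab:query}. Their two exact algorithms for
Problem~1 spend $\Theta(\log\sigma)$ time on each location or class. Their
third algorithm avoids this factor, but it may err and it does not benefit from
copies. A logarithmic gap between deterministic and Monte Carlo naming remains
in their later work on images~\cite{BKR16}.

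Our main result (Theorem~\ref{th:main}) solves Problem~1 in deterministic
$O(n+|\LC|)$ time and $O((n+|\F|)\log n)$ bits. It improves the time bound of
each of the three algorithms of~\cite{BKR13} while using only the space of the
Monte Carlo one. A one-pass variant (Theorem~\ref{th:stream}) names every
maximal location in $O(n+|\Loc|)$ time, which is linear in the input plus the
output. In terms of $n$ and $\sigma$ alone, the deterministic bound drops from
$O(n\sigma\log\sigma)$ to $O(n\sigma)$.

For Problem~2 we reduce the leading term of the index size from
$2|\F|\log\sigma$ to $|\F|\log\sigma$ bits (Theorem~\ref{th:index}), and prove
that no smaller constant is possible (Theorem~\ref{th:lower}). For Problem~3 we
keep the size and query time of~\cite{BKR13} and remove the factor $\log\sigma$
from the construction (Theorem~\ref{th:report}). These two indexes are built
with randomization, but their answers are always correct, and their size and
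query bounds hold in the worst case.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Algorithm & Working space (bits) & Time\\
\hline
\cite{BKR13}, deterministic & $O((n+|\LC|+|\F|\log\sigma)\log n)$
  & $O(n+|\LC|\log\sigma)$\\
\cite{BKR13}, Las Vegas & $O((n+|\F|\log\sigma)\log n)$
  & $O(n+|\Loc|\log\sigma)$\\
\cite{BKR13}, Monte Carlo & $O((n+|\F|)\log n)$ & $O(n+|\Loc|)$\\
\hline
Theorem~\ref{th:main}, deterministic & $O((n+|\F|)\log n)$ & $O(n+|\LC|)$\\
Theorem~\ref{th:stream}, deterministic & $O(|\F|\log n)$ & $O(n+|\Loc|)$\\
\hline
\end{tabular}
\caption{Bounds for Problem 1.}
\label{tab:build}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Index & Size (bits) & Query time\\
\hline
Problem 2, \cite{BKR13} & $|\F|(2\log\sigma+\log e)(1+o(1))$ & $O(|f|)$\\
Problem 2, Theorem~\ref{th:index} & $|\F|(\log\sigma+O(1))$ & $O(|f|)$\\
Lower bound, Theorem~\ref{th:lower}
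  & $|\F|(\log\sigma-\log\log\sigma-O(1))$ & any\\
\hline
Problem 3, \cite{BKR13} and Theorem~\ref{th:report}
  & $O((n+|\LC|)\log n)$ & $O(|f|+\occ)$\\
\hline
\end{tabular}
\caption{Bounds for Problems 2 and 3. For Problem 3 the construction time goes
from $O(n+|\LC|\log\sigma)$ to expected $O(n+|\LC|)$.}
\label{tab:query}
\end{table}

Earlier naming algorithms view a fingerprint as a smaller fingerprint plus one
letter. We use the fact that a fingerprint of size at least two can be written
in this way with \emph{two different} letters. When the alphabet is split into
two parts, a fingerprint whose two letters are separated gives rise to nothing
new in either part. Choosing the split as a large cut therefore removes half of
the work at every level.

Section~\ref{sec:tools} collects known tools. Section~\ref{sec:fast} gives the
new naming method and the $O(n+|\LC|)$ time bound. Section~\ref{sec:index}
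describes the indexes, and Section~\ref{sec:space} reduces the working space.
Section~\ref{sec:lower} proves the space lower bound. It also shows that
replacing $|\LC|$ by $|\F|$ in the running time would give Boolean matrix
multiplication in quadratic time.

We work on a word RAM with words of $\Omega(\log n)$ bits. A \emph{cell} is
$O(\log n)$ bits of memory, and logarithms are binary. Results written to an
output stream are not counted as working space.

\section{Tools}
\label{sec:tools}

\subsection{Hash Functions}

We hash sets by tabulation~\cite{Zob70}. Give each letter $c$ an independent
uniform bit string $x_c$ of a fixed length, and put
$H(f)=\bigoplus_{c\in f}x_c$, where $\oplus$ is bitwise exclusive or. If
$f\ne f'$, then $H(f)\oplus H(f')$ is uniform, as is seen by fixing all the
strings except that of one letter in the symmetric difference. We also need
minimal perfect hashing.

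\begin{lemma}[\cite{HT01}]
\label{lem:mph}
For a set of $k$ keys from $[0,U-1]$, each fitting in $O(1)$ words, one can
build in expected $O(k+\log\log U)$ time a function that maps the keys
bijectively to $[1,k]$, occupies $O(k+\log\log U)$ bits, and is evaluated in
$O(1)$ worst-case time. Its value on other arguments is arbitrary.
\end{lemma}

\subsection{Succinct Sequences}

The next lemma is obtained by writing the numbers in unary and adding a
constant-time select structure.

\begin{lemma}[\cite{Cla96}]
\label{lem:unary}
A sequence of $k$ non-negative integers with sum $M$ can be stored in $O(k+M)$
bits, in $O(k+M)$ time, so that every entry and every prefix sum is available
in $O(1)$ time.
\end{lemma}

\subsection{Trees}
\label{sec:trees}

\subsubsection{Suffix Tree}
Let $t$ be a word of length $m$ over $[1,m]$ whose last letter is unique. The
\emph{locus} of a factor $w$ is the highest node of the suffix tree of $t$
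whose label starts with $w$. The leaves below it are the starting positions of
$w$, and they can be listed in constant time each.

\begin{lemma}[\cite{Far97,BKPR21}]
\label{lem:locus}
After deterministic preprocessing in $O(m)$ time and cells, the locus of any
factor $t_i..t_j$ is found from $(i,j)$ in $O(1)$ time.
\end{lemma}

\noindent
By recording the smallest leaf below each node, we also get the leftmost
occurrence of $t_i..t_j$ in $O(1)$ time.

\subsubsection{Fingerprint Trie}
Every $f\in\F$ contains a letter $c(f)$ such that $\bar f=f\setminus\{c(f)\}$
belongs to $\F\cup\{\emptyset\}$: take the last letter of a shortest factor
with fingerprint $f$. A \emph{fingerprint trie}~\cite{CYHW11,BKR13} has one
node for each member of $\F\cup\{\emptyset\}$, and the node of $f$ stores such
a letter $c(f)$ and a pointer to the node of $\bar f$. The following bound will
make tables indexed by letters negligible.

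\begin{lemma}
\label{lem:many}
$|\F|\ge\sigma(\sigma+1)/2$.
\end{lemma}
\begin{proof}
Let $j_1<\cdots<j_\sigma$ be the first occurrences of the letters. As $i$
decreases from $j_k$ to $1$, the set $C_s(i,j_k)$ takes $k$ values. Each
contains $s_{j_k}$ and none of $s_{j_{k+1}},\ldots,s_{j_\sigma}$, so different
values of $k$ give different sets. \qed
\end{proof}

\subsection{Naming and Cuts}

To \emph{name} a list of sets is to give them integers that are equal exactly
when the sets are equal. The classical method comes from Karp, Miller and
Rosenberg~\cite{KMR72} and was adapted to fingerprints
in~\cite{AALS03,DSST07}. It splits the alphabet into two parts $X$ and $Y$,
names the intersections with $X$ and with $Y$, and then numbers the resulting
pairs of names by radix sort. In these works $X$ and $Y$ are the two halves of
the alphabet. We keep the pairing of names, but choose the split with the
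following well-known lemma.

\begin{lemma}[\cite{SG76}]
\label{lem:cut}
The vertices of a multigraph without loops can be split in linear time into
two parts so that at least half of the edges join different parts.
\end{lemma}
\begin{proof}
Place the vertices one at a time, each in the part to which it has fewer edges
so far, breaking ties arbitrarily. At least half of its edges to earlier
vertices are then cut. \qed
\end{proof}

\section{Fingerprint Computation in $O(n+|\LC|)$ Time}
\label{sec:fast}

We first introduce an implicit representation of a list of sets that can be
named in linear time. We then build such a representation of size $O(n+|\LC|)$
for the fingerprints of $s$.

\subsection{Two-Parent Diagrams}

\begin{definition}
A \emph{two-parent diagram} over an alphabet $A=\{1,\ldots,\tau\}$ has nodes
$0,1,\ldots,N$, where $0$ is the \emph{root}. Each node $v\ge1$ stores letters
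$a(v),b(v)$ and nodes $p(v),q(v)<v$, its \emph{parents}. We require that there
be sets $S(v)\subseteq A$, with $S(0)=\emptyset$, such that for every $v\ge1$:
\begin{enumerate}
\item[(D1)] $S(v)=S(p(v))\uplus\{a(v)\}=S(q(v))\uplus\{b(v)\}$, where $\uplus$
denotes a disjoint union;
\item[(D2)] if $a(v)=b(v)$, then $p(v)=q(v)=0$.
\end{enumerate}
A node $v\ge1$ is \emph{proper} if $a(v)\ne b(v)$, and a \emph{singleton}
otherwise.
\end{definition}

\noindent
The sets $S(v)$ are determined by the diagram but are not stored, and many
nodes may have the same set. The set of a singleton has one letter, and that of
a proper node has at least two. Diagrams are useful because they can be
restricted to a part of the alphabet.

\begin{lemma}
\label{lem:project}
Given a diagram $D$ and a set $X\subseteq A$, one can compute in $O(N+\tau)$
time a diagram $D_X$ over $X$ and a map $\pi_X$ from the nodes of $D$ to those
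of $D_X$ such that:
\begin{enumerate}
\item the set of $\pi_X(v)$ is $S(v)\cap X$, for every $v$;
\item the non-root nodes of $D_X$ correspond one to one to the nodes $v$ of $D$
with both $a(v)\in X$ and $b(v)\in X$, and store the same letters.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\pi_X(0)=0$ and treat $v=1,\ldots,N$ in order.
\begin{itemize}
\item If $a(v)\notin X$, put $\pi_X(v)=\pi_X(p(v))$.
\item Otherwise, if $b(v)\notin X$, put $\pi_X(v)=\pi_X(q(v))$.
\item Otherwise let $\pi_X(v)$ be a new node with letters $a(v),b(v)$ and
parents $\pi_X(p(v)),\pi_X(q(v))$.
\end{itemize}
Intersecting the equalities (D1) with $X$ proves the first claim by induction
in all three cases, and gives (D1) for the new node in the third case.
Condition (D2) is inherited because $\pi_X(0)=0$. \qed
\end{proof}

\subsection{Naming a Diagram}

Procedure \textsc{Name}, given in Figure~\ref{fig:name}, assigns to each node a
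name in $[0,\tau+N]$. Whenever it forms a new diagram, it renumbers the nodes
and the letters consecutively, preserving their order.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Name}$(D)$
\begin{enumerate}
\item Give the root the name $0$ and each singleton $v$ the name $a(v)$. If
there is no proper node, stop.
\item Form $D'$ from the root, the proper nodes and their parents. Its alphabet
consists of the letters stored in these nodes.
\item Build the multigraph on this alphabet with one edge $\{a(v),b(v)\}$ for
each proper node $v$. Split it into $X$ and $Y$ by Lemma~\ref{lem:cut}.
\item Compute $D'_X$ and $D'_Y$ by Lemma~\ref{lem:project}, and name both
recursively.
\item For each proper node $v$, form the pair of the names of $\pi_X(v)$ and
$\pi_Y(v)$. Radix sort the pairs. Give $v$ the name $\tau+r$, where $r\ge1$ is
the rank of its pair among the distinct pairs.
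\end{enumerate}
\end{minipage}}
\caption{Naming the nodes of a two-parent diagram.}
\label{fig:name}
\end{figure}

\begin{theorem}
\label{th:name}
The sets of a two-parent diagram with $N$ non-root nodes over $\tau$ letters
can be named deterministically in $O(N+\tau)$ time and cells.
\end{theorem}
\begin{proof}
Consider a call with $k\ge1$ proper nodes. The parents of a singleton are the
root, so $D'$ is closed under taking parents and is a diagram. It has at most
$3k$ non-root nodes and at most $4k$ letters. The multigraph of step~3 has $k$
edges and no loop. By Lemma~\ref{lem:project}, the proper nodes of $D'_X$ and
$D'_Y$ correspond to the edges that are not cut. Hence these two diagrams have
at most $k/2$ proper nodes \emph{together}. In particular the recursion ends.

Two sets are equal if and only if they agree on $X$ and on $Y$. By induction,
step~5 thus names the proper nodes correctly. The root, the singletons and the
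proper nodes have sets of different sizes and receive names from disjoint
ranges, so the whole naming is correct.

Apart from its recursive calls, a call takes time linear in its numbers of
nodes and letters. For step~5 this holds because the names returned by the
recursion are $O(k)$. The initial call therefore costs $O(N+\tau)$. Any other
call costs $O(k)$, where $k$ is the number of proper nodes of its caller, and
we charge this cost to the caller. The calls at depth $d$ have at most $N/2^d$
proper nodes in total, so the charges add up to $O(\sum_d N/2^d)=O(N)$. The
space is bounded by the same sum. \qed
\end{proof}

\subsection{Tight Words and Frames}

Let $t=t_1..t_m=\#\,s\,\$$, where $m=n+2$ and $\#,\$$ are two new letters. From
now on $C(i,j)$ stands for $C_t(i,j)$.

\begin{definition}
A non-empty word is \emph{tight} if its first letter and its last letter each
occur only once in it. A \emph{frame} is a word $aub$ in which $u$, the
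\emph{interior}, is non-empty and contains neither of the letters $a,b$. The
case $a=b$ is allowed. We use the same terms for the intervals of $t$ that
spell such words.
\end{definition}

\noindent
For instance, $abcbd$ is tight. Removing its first or its last letter leaves
the fingerprints $\{b,c,d\}$ and $\{a,b,c\}$, which will be its two parents. A
shortest factor with a given fingerprint is tight, so the tight factors provide
all fingerprints. Frames describe the maximal locations: $\langle i,j\rangle$
is a maximal location of $s$ if and only if $t_i..t_{j+2}$ is a frame.

\begin{lemma}
\label{lem:count}
The word $t$ has at most $|\LC|+2m$ distinct frames and at most $|\LC|+4m$
distinct tight factors. It has at most $|\Loc|+2m$ tight intervals.
\end{lemma}
\begin{proof}
For a factor $w$ of $t$, let $r(w)$ count the letters $b$ such that $wb$ is a
factor, and let $l(w)$ count the letters $a$ such that $aw$ is a factor. The
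trie of the suffixes of $t$ has $m$ leaves, so $\sum_w\max(r(w)-1,0)\le m$. The
same holds for $l$ by reversal.

The interiors of frames form a set $U$ of exactly $|\LC|$ words. The set $U'$
of factors $ub$ with $u\in U$ and $b$ a letter has size
$\sum_{u\in U}r(u)\le|U|+m$. The number of distinct frames is then at most
$\sum_{w\in U'}l(w)\le|U|+2m$. Finally, a tight word of length at least three
is a frame, and fewer than $2m$ intervals are shorter. This gives the other two
bounds. \qed
\end{proof}

Let $\prev(j)$ be the last position before $j$ that carries $t_j$, or $0$ if
there is none. A position $i\le j$ is \emph{live at time $j$} if
$t_i\notin C(i+1,j)$. Each letter has at most one live position. From time
$j-1$ to time $j$, position $j$ becomes live, position $\prev(j)$ ceases to be,
and nothing else changes. An array of next occurrences tests liveness in $O(1)$
time.

\begin{lemma}
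\label{lem:live}
Let $1\le i\le j\le m$.
\begin{enumerate}
\item The interval $[i,j]$ is tight if and only if $i$ is live at time $j$ and
$i>\prev(j)$. It is a frame if and only if $i\le j-2$ and either it is tight or
$i=\prev(j)$.
\item Suppose $\prev(j)\le i<j$, and let $i^+$ be the first position after $i$
that is live at time $j$. Then $C(i+1,j)=C(i^+,j)$ and
$C(i+1,j-1)=C(i^+,j-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item restates the definitions; the two kinds of frames are those with
$t_i\ne t_j$ and those with $t_i=t_j$. For the second item, the last occurrence
in $[i+1,j]$ of any letter is live, hence lies in $[i^+,j]$. This proves the
first equality. The letter $t_j$ occurs in $[i+1,j]$ only at position $j$, and
removing it from both sides proves the second. \qed
\end{proof}

\subsection{From the Text to a Diagram}
\label{sec:sweep}

We sweep $t$ from left to right and create one node for each distinct tight
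factor. A list of live positions is the usual device for such a sweep, and the
idea of using the suffix tree to skip copies is due to~\cite{KR08b,BKR13}. What
we must add is a way to find both parents of a node when they belong to a part
of the text that has been skipped.

Call an interval \emph{fresh} if it is the leftmost occurrence of the word it
spells. An interval containing a fresh interval is fresh, and $[1,j]$ is fresh.
Hence there are numbers $0=g_0<g_1\le\cdots\le g_m$, with $g_j\le j$, such that
$[i,j]$ is fresh exactly when $i\le g_j$. Let $h_j$ be the first position after
$g_j$ that is live at time $j$, and $h_j=j+1$ if $g_j=j$. This sequence is also
non-decreasing. Indeed, either $h_j\ge j\ge h_{j-1}$, or $h_j$ is live at time
$j-1$ and exceeds $g_{j-1}$. Both sequences are thus computed in $O(m)$ time by
advancing two pointers, freshness being tested by Lemma~\ref{lem:locus}.

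The sweep keeps a doubly linked list $\Lambda$ of positions, initially empty,
and a node $V[i]$ for each $i\in\Lambda$. An array indexed by letters gives
direct access to the list elements. We maintain the following invariant.
\begin{quote}
$(I_j)$\quad After step $j$, the list $\Lambda$ holds in increasing order the
positions $i\le g_j$ that are live at time $j$, and $S(V[i])=C(i,j)$ for each
of them.
\end{quote}

Step $j$ is shown in Figure~\ref{fig:step}. It uses a function $\Get(i,e)$. If
$i>e$, this function returns the root. Otherwise it returns the value that
$V[i']$ had after step $e'$, where $[i',e']$ is the leftmost occurrence of
$t_i..t_e$.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Step}$(j)$\\[2pt]
\begin{tabular}{rl}
1.& remove $\prev(j)$ from $\Lambda$ if it is there\\
2.& \textbf{for} each $i=g_{j-1}+1,\ldots,g_j$ that is live at time $j$\\
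3.& \qquad append $i$ to $\Lambda$;\quad $V[i]\leftarrow\Get(i,j-1)$\\
4.& $u\leftarrow\Get(h_j,j)$;\quad $u'\leftarrow\Get(h_j,j-1)$\\
5.& \textbf{for} each $i\in\Lambda$ with $i>\prev(j)$, in decreasing order\\
6.& \qquad \textbf{if} $i\le j-2$ \textbf{then} report $([i,j],u')$\\
7.& \qquad create $v$ with $a(v)=t_i$, $p(v)=u$, $b(v)=t_j$, $q(v)=V[i]$,\\
  & \qquad and record $[i,j]$ as the witness of $v$\\
8.& \qquad $u'\leftarrow V[i]$;\quad $V[i]\leftarrow v$;\quad $u\leftarrow v$\\
9.& \textbf{if} $1\le\prev(j)\le\min(g_j,j-2)$ \textbf{then}
    report $([\prev(j),j],u')$
\end{tabular}
\end{minipage}}
\caption{One step of the sweep, executed for $j=1,\ldots,m$.}
\label{fig:step}
\end{figure}

\begin{lemma}
\label{lem:sweep}
The sweep maintains $(I_j)$ and builds a two-parent diagram. It creates exactly
one node for each fresh tight interval $[i,j]$, and the set of this node is
$C(i,j)$. It reports exactly the fresh frames, each once, together with a node
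whose set is the fingerprint of the interior.
\end{lemma}
\begin{proof}
Assume the invariant for all steps before $j$.

We first check that each call $\Get(i,e)$ of step $j$ is well defined and
returns a node with set $C(i,e)$. This is clear if $i>e$. Otherwise, in lines~3
and~4 alike, we have $e\le j$, $i>g_e$, and $i$ is live at time $e$. As $[i,e]$
is not fresh, its leftmost occurrence $[i',e']$ satisfies $e'<e\le j$. As
$[i',e']$ is fresh, $i'\le g_{e'}$. As it spells the same word as $[i,e]$, the
position $i'$ is live at time $e'$. So $(I_{e'})$ applies to $i'$, and the node
returned has set $C(i',e')=C(i,e)$.

After lines 1--3, the list $\Lambda$ is therefore the one required by $(I_j)$,
and $S(V[i])=C(i,j-1)$ for all $i\in\Lambda$. If $i<\prev(j)$, this set already
equals $C(i,j)$. The other elements of $\Lambda$ are those visited in line~5.
By Lemma~\ref{lem:live}(1), they are the left ends of the fresh tight intervals
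ending at $j$.

Let $k$ be the position most recently treated in line~5, with $k=h_j$ before
the first iteration. We claim that between iterations
\[
S(u)=C(k,j)\qquad\text{and}\qquad S(u')=C(k,j-1).
\]
This holds after line~4. Consider the iteration for $i$. If $i=j$, then
$g_j=j$, both $u$ and $V[j]$ are the root, and $v$ is a singleton with set
$\{t_j\}$. If $i<j$, then $k=i^+$, and Lemma~\ref{lem:live}(2) gives
$S(u)=C(i+1,j)$ and $S(u')=C(i+1,j-1)$. The report of line~6 is thus correct.
Since $[i,j]$ is tight, we have $t_i\ne t_j$ and
\[
C(i,j)=C(i+1,j)\uplus\{t_i\}=C(i,j-1)\uplus\{t_j\}.
\]
So $v$ is a proper node satisfying (D1), with set $C(i,j)$. In both cases
line~8 restores the claim, and $(I_j)$ holds at the end of the loop.

By Lemma~\ref{lem:live}(1), the only other possible frame ending at $j$ is
$[\prev(j),j]$. It is a fresh frame exactly under the condition of line~9. In
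that case $k=\prev(j)^+$, and Lemma~\ref{lem:live}(2) shows that $S(u')$ is the
fingerprint of its interior. \qed
\end{proof}

We call the following operation a \emph{compaction}. Name the diagram by
Theorem~\ref{th:name}, and keep only the smallest node of each name. Redirect
every pointer to the node kept for its name, and renumber the remaining nodes
in their original order. A redirected parent has the same set as before and
still precedes its child. The result is thus again a diagram, and its sets are
pairwise distinct.

\begin{theorem}
\label{th:time}
In deterministic $O(n+|\LC|)$ time one can compute a fingerprint trie of $s$,
an occurrence of each fingerprint, and the list of the distinct frames of $t$,
each with the trie node of its interior.
\end{theorem}
\begin{proof}
The sweep makes at most $3m$ calls to $\Get$. Their arguments depend only on
the sequences $g$ and $h$ and on liveness, so we list them in advance. For each
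non-empty argument we find $[i',e']$ by Lemma~\ref{lem:locus}, allocate a
\emph{request cell}, and put it in a bucket numbered $e'$. After step $e'$ we
fill each cell of this bucket with its value $V[i']$. All calls together then
take $O(m)$ time and cells.

Lines 1--4 and 9 take $O(m)$ time in total. Each iteration of line~5 takes
constant time and creates a node. Fresh intervals spell distinct words, so by
Lemmas~\ref{lem:count} and~\ref{lem:sweep} there are $O(n+|\LC|)$ nodes, and
every fingerprint of $t$ is the set of one of them.

Compact the diagram, and drop the nodes whose witness contains position $1$ or
$m$. These are the nodes whose sets contain $\#$ or $\$$, so none of them is
the parent of a remaining node or appears in a report. There remains one node
for each member of $\F\cup\{\emptyset\}$. The fields $a(v)$ and $p(v)$ form a
fingerprint trie, and the witnesses are the required occurrences. \qed
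\end{proof}

\section{A Smaller Fingerprint Representation}
\label{sec:index}

\subsection{Overview}

The index of~\cite{BKR13} stores every letter $c(f)$ twice. A first structure
maps the hash value of $f$ to $c(f)$. It allows one to climb the trie by
subtracting letters from an additive hash value, but it gives arbitrary answers
outside $\F$. A second, top-down trie is therefore used to verify the result.

We keep their way of climbing and make the first structure an exact
representation of the trie, so that the second is not needed. A node is
identified by a hash bucket and a small rank inside the bucket, in the spirit
of the compact hash tries of~\cite{DCW93}. The letter $c(f)$ determines the
bucket of the parent, and the rank of the parent costs $O(1)$ bits on average.

\subsection{Bucketed Trie}

Let $N=|\F|+1$ and $k=\lceil\log N\rceil$. Draw a tabulation function $H$ with
values of $2k+2$ bits, and let $\hat H(f)$ and $\hat x_c$ be the first $k$ bits
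of $H(f)$ and $x_c$. Distribute the members of $\F\cup\{\emptyset\}$ into $2^k$
buckets according to $\hat H$, and let $\beta(f)$ be the size of the bucket of
$f$. We say that $H$ is \emph{good} if it is injective on $\F$ and
\[
\sum_{f\in\F}\bigl(\beta(f)+\beta(\bar f)\bigr)\le 8N .
\]

\begin{lemma}
\label{lem:good}
Given a fingerprint trie, a good function is found in expected $O(N)$ time.
\end{lemma}
\begin{proof}
Injectivity fails with probability at most $\binom N2 2^{-2k-2}\le1/8$. For
each fixed $f\in\F\cup\{\emptyset\}$, the expectation of $\beta(f)$ is
$1+(N-1)/2^k<2$. By Markov's inequality, the sum exceeds $8N$ with probability
at most $1/2$. A trial thus succeeds with probability at least $3/8$. It takes
$O(N)$ time: compute $H(f)=H(\bar f)\oplus x_{c(f)}$ down the trie, and radix
sort the values. \qed
\end{proof}

Fix a good function. Number the members of each bucket from $1$, and let
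$\rho(f)$ be the number of $f$, with $\rho(\emptyset)=1$. The \emph{handle} of
$f$ is the pair $(\hat H(f),\rho(f))$. Its \emph{address} is $\rho(f)$ plus the
total size of the preceding buckets. The index consists of:
\begin{enumerate}
\item the strings $x_c$;
\item the sequence of the bucket sizes;
\item the letters $c(f)$, in order of address;
\item the numbers $\rho(\bar f)$, in order of the address of $f$;
\item a minimal perfect hash function $\mu$ for the keys $H(f)$, $f\in\F$, and
the numbers $\rho(f)$ in order of $\mu(H(f))$.
\end{enumerate}
The root has dummy entries in items 3 and 4. Item~3 takes
$N\lceil\log\sigma\rceil$ bits. Item~1 takes $O(\sigma\log N)$ bits, which is
$O(N)$ by Lemma~\ref{lem:many}. The sequences in items 2, 4 and~5 have length
$O(N)$, and they have sum $O(N)$ because $\rho\le\beta$ and $H$ is good. By
Lemmas~\ref{lem:mph} and~\ref{lem:unary}, these items take $O(N)$ bits and are
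built in expected $O(N)$ time.

From the handle of $f\in\F$ we obtain in $O(1)$ time its address, the letter
$c(f)$, and the handle
$\bigl(\hat H(f)\oplus\hat x_{c(f)},\,\rho(\bar f)\bigr)$ of its parent.

\subsection{Answering Queries}

A query for a non-empty set $f$ proceeds as follows.
\begin{enumerate}
\item Compute $H(f)$, and read the number $r$ stored at position $\mu(H(f))$ in
item~5. Reject if there is no such position, or if bucket $\hat H(f)$ has fewer
than $r$ members.
\item Starting from the handle $(\hat H(f),r)$, climb for at most $|f|$ steps,
stopping at the root handle $(0,1)$. Reject unless the root is reached after
exactly $|f|$ steps.
\item Accept if and only if all the letters read in step~2 belong to $f$.
\end{enumerate}
For step~3 we mark the letters of $f$ in an array of $\sigma$ bits, and unmark
them afterwards. This array fits in the $O(|\F|)$ term. If no such writable
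array is available, either of the set equality tests of~\cite{BKR13} can be
used in its place.

\begin{theorem}
\label{th:index}
From a fingerprint trie one can build, in expected $O(|\F|)$ time, an index of
$|\F|\log\sigma+O(|\F|)$ bits that decides whether $f\in\F$ in $O(|f|)$
worst-case time, without error and without access to the text.
\end{theorem}
\begin{proof}
Only correctness remains to be shown. If $f\in\F$, step~1 finds its handle and
the query accepts. Conversely, a pair that passes step~1 is the handle of some
$f'\in\F\cup\{\emptyset\}$, and step~2 reads distinct letters of $f'$.
Acceptance means that $|f'|=|f|$ and $f'\subseteq f$. Hence $f=f'\in\F$. \qed
\end{proof}

Locations are reported through the suffix tree, as in~\cite{BKR13}.

\begin{theorem}
\label{th:report}
An index of $O((n+|\LC|)\log n)$ bits that reports the maximal locations of $f$
in $O(|f|+\occ)$ worst-case time can be built in expected $O(n+|\LC|)$ time.
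\end{theorem}
\begin{proof}
Apply Theorems~\ref{th:time} and~\ref{th:index}. With the address of each $f$,
store the length and the locus (Lemma~\ref{lem:locus}) of every distinct frame
whose interior has fingerprint $f$. By Lemma~\ref{lem:count} there are
$O(n+|\LC|)$ such entries. A successful membership query yields the address of
$f$. For each frame stored there, of length $\ell$, and each leaf $i$ below its
locus, output $\langle i,i+\ell-3\rangle$. Every stored frame produces at least
one location, and every maximal location of $f$ is produced once. \qed
\end{proof}

\section{Reducing the Working Space}
\label{sec:space}

The sweep of Section~\ref{sec:sweep} uses its nodes only through the sets they
represent. We may therefore compact the diagram between any two steps, provided
that we also redirect the pointers held in $V$, in the filled request cells and
in the pending reports.

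The nodes that survive a compaction have distinct sets and precede all later
nodes. They survive every later compaction and keep their numbers, which can
serve as final names. After each compaction we thus write the pending reports
to the output and forget them.

Fix a parameter $B\ge\sigma+2$. Let $K$ be the number of nodes just after the
latest compaction, initially $K=1$. We compact whenever a step ends with at
least $2K+B$ nodes, and once more after the last step.

\begin{lemma}
\label{lem:batch}
Suppose that, whenever the diagram has $N$ nodes, the sweep holds $O(N+B)$
pointers into it. Then the diagram always has $O(B+|\F|)$ nodes. All
compactions together take $O(B+|\F|)$ cells and $O(B+|\F|+M)$ time, where $M$
is the total number of nodes created.
\end{lemma}
\begin{proof}
A fingerprint of $t$ that is not in $\F$ belongs to a prefix or a suffix of
$t$. Hence $K\le|\F|+O(\sigma)=O(|\F|)$. A step creates at most $\sigma+2\le B$
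nodes, so there are never more than $2K+2B$ nodes.

By Theorem~\ref{th:name}, compacting $N$ nodes takes $O(N+B)$ time and cells.
This is $O(B+|\F|)$ for the last compaction. For each of the others we have
$N\ge2K+B$. The number of nodes created since the previous compaction is then
$N-K\ge(N+B)/2$, and we charge the time to these nodes. \qed
\end{proof}

\begin{theorem}
\label{th:main}
A fingerprint trie of $s$, with an occurrence of each fingerprint, can be
computed deterministically in $O(n+|\LC|)$ worst-case time using
$O((n+|\F|)\log n)$ bits of working space. Within the same bounds, at least one
maximal location of each class of $\LC$ is output with the name of its
fingerprint.
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{th:time} with compactions, taking $B=m$. The
text, the suffix tree, the list $\Lambda$ and the request cells occupy $O(m)$
cells. The pending reports number at most $N$ from line~6 and at most $m$ from
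line~9. Lemma~\ref{lem:batch} therefore applies, with $M=O(n+|\LC|)$. Every
class of $\LC$ contains the interior of a fresh frame, and all fresh frames are
reported. \qed
\end{proof}

If copies are not skipped, the text need not be stored at all.

\begin{theorem}
\label{th:stream}
In one left-to-right pass over $s$, a deterministic algorithm can compute a
fingerprint trie and output every maximal location with the name of its
fingerprint, in $O(n+|\Loc|)$ total time and $O(|\F|\log n)$ bits of working
space.
\end{theorem}
\begin{proof}
Treat every interval as fresh, that is, put $g_j=j$ and $h_j=j+1$. Lines 2--3
then append only $j$, and every call to $\Get$ returns the root. The proof of
Lemma~\ref{lem:sweep} applies unchanged: a node is created for every tight
interval, and every frame is reported. The list $\Lambda$ now holds the last
occurrence of every letter read so far. Storing the letter with each position
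gives $t_i$ and $\prev(j)$ within $O(\sigma)$ cells.

Each step creates at least one node, so there are at most $2N$ pending reports.
Lemma~\ref{lem:batch} applies with $B=\sigma+2=O(|\F|)$, and
$M\le|\Loc|+2m$ by Lemma~\ref{lem:count}. \qed
\end{proof}

\noindent
The names are integers of magnitude $O(|\F|)$. A bucket sort of the output thus
groups all maximal locations by fingerprint in $O(n+|\Loc|)$ time.

\section{Lower Bounds}
\label{sec:lower}

\subsection{Size of a Representation}

Fingerprints of a text depend strongly on one another, so it is not clear
beforehand that each can carry $\log\sigma$ bits. We construct about $\sigma^5$
words, each of which contributes a single fingerprint outside a fixed family of
at most $\sigma^4$ sets.

Let $W=1\,2\cdots\sigma$, with $\sigma\ge7$. The factors of $WWW$, including
the empty one, have $\sigma(\sigma-1)+2\le\sigma^2$ fingerprints. Let
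$\mathcal B$ be the family of the sets that differ from one of them in at most
two letters. Then
$|\mathcal B|\le\sigma^2\bigl(1+\sigma+\binom\sigma2\bigr)\le\sigma^4$.

For a tuple of letters $\theta=(x,l,z,r,y)$ with $x+1<l<z<r<y-1$, define
\begin{align*}
f_\theta&=\{x,y\}\cup\bigl([l,r]\setminus\{z\}\bigr),\\
G_\theta&=1\cdots(l-1)\;\;\underline{z}\;\underline{x}\;\;
 l\cdots(z-1)\,(z+1)\cdots r\;\;\underline{y}\;\underline{z}\;\;
 (r+1)\cdots\sigma .
\end{align*}
The word $G_\theta$ is obtained from $W$ by deleting $z$ and inserting the four
underlined letters. There are $\binom{\sigma-2}{5}$ tuples. The sets $f_\theta$
are distinct, because $\theta$ can be read from the four runs of consecutive
integers in $f_\theta$.

\begin{lemma}
\label{lem:gadget}
The factor of $WG_\theta W$ that runs from $\underline x$ to $\underline y$ has
fingerprint $f_\theta$. Every other factor has its fingerprint in $\mathcal B$.
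\end{lemma}
\begin{proof}
The first claim is immediate. Let $w$ be another factor. Erase its underlined
letters, and put $z$ back if $w$ spans the place where $z$ was deleted. This
gives a factor $w'$ of $WWW$. The fingerprints of $w$ and $w'$ can differ only
in $x$, $y$ and $z$, so it suffices to show that they agree on one of these
letters. If $w$ misses $\underline x$, they agree on $x$. If $w$ misses
$\underline y$, they agree on $y$. Otherwise $w$ strictly contains the factor
from $\underline x$ to $\underline y$. Then $w$ contains an underlined $z$ and
$w'$ contains the restored $z$, so they agree on $z$. \qed
\end{proof}

\begin{theorem}
\label{th:lower}
Let $\sigma$ be sufficiently large. For every encoding of texts from which
Problem~2 can be answered exactly, some text over $\sigma$ letters is encoded
with at least $|\F|(\log\sigma-\log\log\sigma-10)$ bits.
\end{theorem}
\begin{proof}
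Let $R$ be the set of the tuples $\theta$ with $f_\theta\notin\mathcal B$. For
large $\sigma$ we have $|R|\ge\binom{\sigma-2}5-\sigma^4\ge\sigma^5/128$. Put
$k=\lceil\sigma^4\log\sigma\rceil$. To each $k$-element subset
$T=\{\theta_1,\ldots,\theta_k\}$ of $R$ associate the text
\[
s_T=W\,G_{\theta_1}\,W\,G_{\theta_2}\cdots W\,G_{\theta_k}\,W ,
\]
and let $\F_T$ be its family of fingerprints. A factor of $s_T$ either lies in
some $WG_{\theta_i}W$, or contains $W$ and has fingerprint
$\Sigma\in\mathcal B$. By Lemma~\ref{lem:gadget},
$\F_T\setminus\mathcal B=\{f_\theta:\theta\in T\}$. Different subsets $T$
therefore need different encodings, and one of these has length at least
\[
\log\binom{|R|}{k}-1\;\ge\;k\log\frac{|R|}{k}-1\;\ge\;
k(\log\sigma-\log\log\sigma-8)-1 .
\]
Moreover $|\F_T|\le k+\sigma^4\le k(1+1/\log\sigma)$, so
$k\ge|\F_T|(1-1/\log\sigma)$. The length is thus at least
$|\F_T|(\log\sigma-\log\log\sigma-9)-1$. \qed
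\end{proof}

\noindent
In the worst case, Theorem~\ref{th:index} is thus optimal up to
$\log\log\sigma+O(1)$ bits per fingerprint.

\subsection{Construction Time}

The output of Problem~1 has size $O(|\F|)$, and we do not prove that the term
$|\LC|$ in Theorem~\ref{th:main} is necessary. The following reduction shows
what replacing it by $|\F|$ would imply.

\begin{theorem}
Let $\epsilon\ge0$. If Problem~1 can be solved in $O((n+|\F|)^{1+\epsilon})$
time, then two $d\times d$ Boolean matrices can be multiplied in
$O(d^{2+2\epsilon})$ time.
\end{theorem}
\begin{proof}
Let $M$ and $M'$ be the matrices. We use letters $a_i,a'_i,b_i,b'_i$ for
$1\le i\le d$, and a letter $c$. Let $P_k$ be the concatenation, for
$i=d,\ldots,1$, of $a'_ia_i$ if $M_{ik}=1$ and of $a_ia'_i$ otherwise. Let
$Q_k$ be the concatenation, for $j=1,\ldots,d$, of $b_jb'_j$ if $M'_{kj}=1$ and
of $b'_jb_j$ otherwise. Let $Z$ list the $4d$ letters other than $c$, with a
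$c$ between any two of them and at both ends. The text
\[
s=Z\,P_1Q_1\,Z\,P_2Q_2\cdots Z\,P_dQ_d\,Z
\]
has length $O(d^2)$. A factor either contains $Z$, and hence all letters, or
lies in some $ZP_kQ_kZ$. In the second case its fingerprint is determined by
its two offsets in this word and by the order inside the at most two pairs that
it cuts. Hence $|\F|=O(d^2)$.

Put $f_{ij}=\{a_p,a'_p:p<i\}\cup\{b_q,b'_q:q<j\}\cup\{a_i,b_j\}$. A factor with
fingerprint $f_{ij}$ avoids $c$ and has at least two letters, so it lies in
some $P_kQ_k$, whose letters are distinct. It must consist of the last $2i-1$
letters of $P_k$ and the first $2j-1$ letters of $Q_k$. This factor has
fingerprint $f_{ij}$ exactly when $M_{ik}=M'_{kj}=1$. So entry $(i,j)$ of the
product is $1$ if and only if $f_{ij}\in\F$. From the occurrence supplied with
a fingerprint we see in $O(1)$ time whether it is some $f_{ij}$, and which one.
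The product is thus read from the output in $O(d^2)$ time. \qed
\end{proof}

\end{document}
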